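\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ssA}{\mathsf A}
\newcommand{\ssB}{\mathsf B}
\newcommand{\ssC}{\mathsf C}
\newcommand{\ssG}{\mathsf G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Multiplicities determine the root system]{Multiplicities
determine the root system of a smooth affine $G$-variety}
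\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. By Losev's proof of the
Knop conjecture, a smooth affine spherical $G$-variety is determined by
the $G$-module structure of its coordinate ring. For non-spherical
varieties this is false. We show that the module structure still
determines the root system, hence the little Weyl group and the dual
group, of every smooth affine $G$-variety with finite multiplicities,
and we give explicit generating reflections. It follows that the Weyl
group of a compact Hamiltonian manifold of any complexity can be read
off its momentum data. We also prove a uniqueness theorem of Delzant
type in arbitrary complexity. It covers the projective manifolds whose
reduced spaces keep their dimension over the walls, and all projective
$SL(2)$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

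Let $G$ be a connected reductive group over $\CC$ and $X$ an irreducible
affine $G$-variety. Knop attached to $X$ a root system, whose Weyl group
$W_X$ is called the \emph{little Weyl group} (\cite{Kn1,Kn3}). It
records how products of simple submodules of $\CC[X]$ decompose, so it
is by definition an invariant of the multiplication of $\CC[X]$. We
prove that for smooth $X$ it depends only on the highest weights of
$\CC[X]$ and on the growth of their multiplicities, and we compute it
from these data (Theorem~\ref{main}). The complexity of $X$ is
arbitrary.

The question comes from Hamiltonian geometry. Let $K\subseteq G$ be a
maximal compact subgroup. Smooth affine varieties are the local models
of Hamiltonian $K$-manifolds (\cite{Sj}), and the spherical ones
correspond to multiplicity free manifolds. Delzant \cite{De} conjectured
that a compact multiplicity free manifold is determined by its momentum
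polytope and its principal isotropy group. The local form of this
statement is the Knop conjecture, which says that the $G$-module
$\CC[X]$ determines a smooth affine spherical variety $X$. With this aim
Knop and Van Steirteghem \cite{KVS} classified these varieties. Losev
\cite{Lo1} then proved the local conjecture, and Knop \cite{Kn5} the
global one. Smoothness is needed for exactly one reason: an affine
spherical variety is determined by its weights and its root system, and
for smooth varieties the weights determine the root system.

Outside the spherical case the $G$-module $\CC[X]$ does not determine
$X$, even if $X$ is homogeneous (Example~\ref{ex:AYY}). Our main theorem
shows that the statement about root systems survives in full generality.
It has two global consequences. The first concerns the reflection group
$W_M$ by which Knop \cite{Kn4} describes the collective functions on a
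Hamiltonian manifold $M$. We compute it from the momentum polytope, the
principal isotropy group, and one bit of information for each wall of
the Weyl chamber (Theorem~\ref{ham}). The second is a Delzant theorem in
arbitrary complexity (Theorem~\ref{delzant}). Under a condition on the
walls, a smooth polarized projective $G$-variety is determined as a
Hamiltonian manifold by its algebra of covariants, on which only a torus
acts. In semisimple rank one no condition is needed. We do not know
whether it is needed for other groups.

For non-spherical $X=G\times^HV$, the group $W_X$ was so far accessible
through Losev's algorithm \cite{Lo2}, which starts from $(G,H,V)$ and
rests on a long case analysis. Extensions of the Knop conjecture to
higher complexity, in terms of the algebra of covariants, were proposed
by Losev in \cite{Lo3}. In the spherical case, Pezzini and Van
Steirteghem \cite{PVS} characterized the weight monoids of smooth
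varieties by means of the combinatorial theory of spherical varieties.

From \cite{Lo1} we take the idea of localizing at the faces of the
weight cone and studying what stays ``hidden''. In higher complexity
there is no Luna theory for this second step, and no list like that of
\cite{KVS}. We use instead a description of the smooth affine varieties
whose weight cone meets a wall only in $0$
(Proposition~\ref{interior}). Its exceptional family occurs for
spherical varieties in \cite{Lo1}. The only classification of
$G$-varieties entering the proof of the main theorem is the one behind
Akhiezer's list of spherical roots.

\subsection*{Notation}
Varieties are irreducible and, unless stated otherwise, complex. We fix
a Borel subgroup $B=TU$ of $G$, with set of simple roots $S$, and a Weyl
group invariant scalar product on the weights. Simple roots $\alpha_i$
and fundamental weights $\omega_i$ follow Bourbaki's numbering. We write
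$V(\lambda)$ for the simple module of highest weight $\lambda$, and
$V(\lambda^*)$ for its dual. For $0\ne\tau\in\QQ S$, we denote by
$s_\tau$ the orthogonal reflection in $\tau$ and by
$\supp\tau\subseteq S$ its support. Components of subsets of $S$ refer
to the Dynkin diagram. The dimension of a ring is its Krull dimension.

\section{Walls and their reflections}

Let $X$ be an affine $G$-variety. Its \emph{algebra of covariants} is
the finitely generated algebra $A=\CC[X]^U=\bigoplus A_\lambda$. The
weights with $A_\lambda\ne0$ form the \emph{weight monoid}
$\Gamma=\Gamma(X)$. It generates a lattice $\Lambda$ and a rational
convex cone $C$. The \emph{rank} of $X$ is that of $\Lambda$. As a
$G$-module,
\[
\CC[X]=\bigoplus_{\lambda\in\Gamma}A_\lambda\otimes V(\lambda).
\]
The multiplication decomposes as $m=\sum_{\tau\in\NN S}m_\tau$, where
$m_\tau$ maps the summands of types $\lambda$ and $\mu$ to the summand
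of type $\lambda+\mu-\tau$. The term $m_0$ is determined by $A$. A
\emph{tail} of $X$ is an element $\tau\ne0$ with $m_\tau\ne0$.

\begin{theorem}[Knop {\cite[Theorem 1.3]{Kn3}}]\label{knop}
The lattice generated by the tails has a basis such that every tail is a
non-negative combination of the basis and every basis vector has a
positive multiple which is a tail. This basis is the set of simple roots
of a root system with Weyl group $W_X$.
\end{theorem}

We rescale the basis vectors to be primitive in $\ZZ S$ and call them
the \emph{spherical roots}. They form a set $\Sigma=\Sigma(X)$. Distinct
spherical roots have non-positive scalar product. Since
$\Sigma\subseteq\NN S$, the group $W_X$ and the set $\Sigma$ determine
each other. The next examples show what can be expected of a uniqueness
statement.

\begin{example}[Smoothness]
The quadric $SL(2)/T$ and the nilpotent cone of $\mathfrak{sl}(2)$ have
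the same covariants. The first has a spherical root and the second has
none.
\end{example}

\begin{example}[Multiplicities]\label{ex:SL3}
For $G=SL(3)$, the varieties $G$, $\CC^3\oplus\CC^3$ and $G/SL(2)$ all
have weight monoid $\NN\omega_1+\NN\omega_2$. Their sets of spherical
roots are $\{\alpha_1,\alpha_2\}$, $\{\alpha_1\}$ or $\{\alpha_2\}$
(depending on the choice of $\CC^3$ or its dual), and
$\{\alpha_1+\alpha_2\}$.
\end{example}

\begin{example}[The variety itself]\label{ex:AYY}
An, Yu and Yu \cite{AYY} showed that the quotients of $SL(4n+2)$ by
$GL(2n+1)$ and by $Sp(2n)\times SO(2n+2)$ have isomorphic $G$-modules of
regular functions. Also, the non-isomorphic $SL(2)$-varieties
$\mathfrak{sl}(2)$ and $SL(2)/T\times\CC$ have isomorphic algebras of
covariants.
\end{example}

For $J\subseteq S$ put
\[
C_J=C\cap J^\perp,\qquad A_J=\bigoplus_{\lambda\in C_J}A_\lambda,\qquad
I(J)=S\cap C_J^\perp .
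\]
Let $G_J$ be the simply connected semisimple group with simple roots
$I(J)$. We identify its weights with elements of $\QQ I(J)$. Let
$\Lambda_J$ be the orthogonal projection of $\Lambda$ to this space. We
put $S^p=I(\emptyset)$, and we write $C_\alpha$, $I(\alpha)$,
$G_\alpha$, $\Lambda_\alpha$ if $J=\{\alpha\}$. Finally, let
\[
\delta(\alpha)=\dim A-\dim A_{\{\alpha\}} .
\]
The quotients of homogeneous elements of $A_J$ of equal weight form a
field $E_J$ of transcendence degree $\dim A_J-\dim C_J$. As
$E_{\{\alpha\}}\subseteq E_\emptyset$, we have
$\delta(\alpha)\ge\codim_CC_\alpha$. Adapting a term of Karshon and
Tolman \cite{KT}, we call $\alpha$ \emph{tall} if equality holds.

Let $\alpha\in S\setminus S^p$. If $\Lambda_\alpha$ has rank one, we let
$\lambda_\alpha$ be its generator with
$\alpha^\vee(\lambda_\alpha)>0$. This is the case if $\delta(\alpha)=1$
(see the remark after Lemma~\ref{model}).

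\begin{defn}\label{def:theta}
A root $\alpha\in S\setminus S^p$ is \emph{thin} if $\delta(\alpha)=1$
and the $G_\alpha$-module $V(\lambda_\alpha)$ has no non-zero invariant
quadratic form. The set $\Theta(X)$ consists of the following vectors.
\begin{enumerate}
\item For each $\alpha\in S\setminus S^p$ which is not thin, a vector
$\theta_\alpha$. It is $\lambda_\alpha$ if $\Lambda_\alpha$ has rank
one. Otherwise it is the highest root of the component of $I(\alpha)$
containing $\alpha$.
\item Let $\alpha,\beta\in S\setminus S^p$ be distinct, and let $D$ be
the component of $I(\{\alpha,\beta\})$ containing $\alpha$. Suppose that
$D\setminus S^p=\{\alpha,\beta\}$, that $(D,\alpha,\beta)$ occurs in
Table~\ref{tab}, and that the roots in the last column are thin. Then
the vector $\sigma$ of that row belongs to $\Theta(X)$.
\end{enumerate}
\end{defn}

\begin{table}[htbp]
\caption{Roots attached to pairs of walls}\label{tab}
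\begin{tabular}{lllll}
$D$&$\alpha$&$\beta$&$\sigma$&thin\\ \hline
$\ssA_n$, $n\ge2$&$\alpha_1$&$\alpha_n$&$\alpha_1+\dots+\alpha_n$&
$\alpha,\beta$\\
$\ssB_n$, $n\ge2$&$\alpha_1$&$\alpha_n$&$\alpha_1+\dots+\alpha_n$&
$\alpha$\\
$\ssC_n$, $n\ge3$&$\alpha_2$&$\alpha_1$&
$\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$&$\alpha$\\
$\ssG_2$&$\alpha_2$&$\alpha_1$&$\alpha_1+\alpha_2$&$\alpha$\\ \hline
\end{tabular}
\end{table}

The last column lists the simple roots $\gamma$ with
$\gamma^\vee(\sigma)>0$, and for these $\gamma^\vee(\sigma)=1$. Note
that $\Theta(X)$ depends only on $C$, on $\Lambda$, and on the set of
$\alpha$ with $\delta(\alpha)=1$.

\section{The results}

\begin{theorem}\label{main}
Let $X$ be a smooth affine $G$-variety. Then $W_X$ is generated by the
reflections $s_\theta$ with $\theta\in\Theta(X)$.
\end{theorem}

\begin{cor}\label{mult}
Let $X$ and $X'$ be smooth affine $G$-varieties with $\CC[X]^G=\CC$. If
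$\CC[X]\simeq\CC[X']$ as $G$-modules, then $X$ and $X'$ have the same
spherical roots, the same little Weyl group, and the same dual group in
the sense of \cite{KS}.
\end{cor}

\begin{proof}
The multiplicities $\dim_\CC A_\lambda$ are finite and determine $C$ and
$\Lambda$. If $\lambda\in\Gamma$ is in the relative interior of $C_J$,
then $\dim_\CC A_{n\lambda}$ grows like $n^d$ with
$d=\dim A_J-\dim C_J$. So they determine $\delta$ as well. The dual
group is constructed from $\Lambda$, $\Sigma$ and $S^p$.
\end{proof}

For spherical $X$ all simple roots are tall, so Theorem~\ref{main} is a
closed formula for $W_X$ in terms of $\Gamma$. Together with
\cite[Theorem 1.2]{Lo1} it gives back the Knop conjecture.

\begin{example}
The three varieties of Example~\ref{ex:SL3} have zero, one and two thin
roots. For a less obvious case, let $X=SL(4)\times^{GL(3)}V$, where the
three-dimensional module $V$ is chosen such that $\Gamma$ is generated
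by $\omega_1+\omega_3$, $2\omega_1+\omega_2$ and $4\omega_1$. Then
$\alpha_2$ and $\alpha_3$ are thin, and $I(\alpha_1)=S$. So
$\Theta(X)=\{\alpha_1+\alpha_2+\alpha_3,\ \alpha_2+\alpha_3\}$ and
$\Sigma(X)=\{\alpha_1,\ \alpha_2+\alpha_3\}$.
\end{example}

Now let $M$ be a compact connected Hamiltonian $K$-manifold with
momentum polytope $\cP$. Let $\Lambda_M$ be the lattice of characters of
$T\cap K$ which are trivial on its intersection with the principal
isotropy group over $\cP$. A simple root $\alpha$ whose wall meets $\cP$
is \emph{tall} if the reduced spaces over general rational points of
$\cP\cap\alpha^\perp$ and of $\cP$ have the same dimension. Here
``rational'' refers to any chosen base point in the wall. For $p\in\cP$,
define $\Theta_p$ by applying Definition~\ref{def:theta} to the simple
roots orthogonal to $p$, the cone spanned by $\cP-p$, and the lattice
$\Lambda_M$. In doing so, read ``$\delta(\alpha)=1$'' as ``$\alpha$ is
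tall and $\cP\cap\alpha^\perp$ is a facet of $\cP$''.

\begin{theorem}\label{ham}
Knop's group $W_M$ is generated by the $s_\theta$ with
$\theta\in\Theta_p$, $p\in\cP$. In particular, $W_M$ and the Poisson
centralizer of $C^\infty(M)^K$ are determined by $\cP$, $\Lambda_M$ and
the set of tall roots.
\end{theorem}

Finally, let $X$ be a smooth projective $G$-variety with an ample
$G$-linearized line bundle $\cL$. It is a Hamiltonian $K$-manifold, well
defined up to isomorphism. Its algebra of covariants
$\bigoplus_nH^0(X,\cL^n)^U$ is graded by weight and degree. For
spherical $X$ this algebra carries the same information as the polytope
and the lattice.

\begin{theorem}\label{delzant}
Let $(X,\cL)$ and $(X',\cL')$ be smooth polarized projective
$G$-varieties with isomorphic graded algebras of covariants. Assume one
of the following:
\begin{enumerate}
\item every simple root whose wall meets the momentum polytope of $X$ is
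tall;
\item the general $G$-orbits of $X$ and of $X'$ are spherical;
\item $G$ has semisimple rank one.
\end{enumerate}
Then $X$ and $X'$ are equivariantly deformation equivalent, and they are
isomorphic as Hamiltonian $K$-manifolds.
\end{theorem}

Each of the three classes contains varieties of every complexity. The
varieties $X$ and $X'$ need not be isomorphic, as the Hirzebruch
surfaces $\mathbb F_0$ and $\mathbb F_2$ show for $G=SL(2)$.

\section{Tools}

\subsection{Sources of tails}
Let $y_\alpha\in\operatorname{Lie}G$ be a root vector of weight
$-\alpha$. Every tail of a closed $G$-subvariety of $X$ is a tail of
$X$. We need three more observations.

\begin{lemma}\label{tails}
\begin{enumerate}
\item If $\alpha\in S$ is not a tail, then $y_\alpha$ kills
$E_\emptyset=\CC(X)^B$.
\item Let $G$ be semisimple, $H\subseteq G$ reductive and
$0\ne\lambda\in\Gamma(G/H)$. Then $\lambda+\lambda^*$ is a tail of
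$G/H$.
\item Let $G$ be semisimple, and let $V$ be a $G$-module with $V^G=0$
and without tails. Then no simple factor of $G$ acts non-trivially on
two simple summands of $V$. For each summand $V_1$, all $S^kV_1^*$ are
simple, and their highest weights are multiples of one fundamental
weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a,b\in A_\lambda$, the function $(y_\alpha a)b-a(y_\alpha b)$
is $U$-invariant of weight $2\lambda-\alpha$. So it is a value of
$m_\alpha$, and hence zero.

(2) As $H$ is reductive, there are $H$-fixed vectors in $V(\lambda)$ and
$V(\lambda^*)$ which pair non-trivially. So the product of the
corresponding submodules of $\CC[G/H]$ contains the constants.

(3) A tensor product of two simple modules is reducible if a simple
factor acts non-trivially on both. This gives the first claim. Without
tails, $S^kV_1^*$ equals its Cartan component. So no non-zero form
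vanishes on the closed orbit of $\PP(V_1)$. Therefore this orbit is
$\PP(V_1)$, which has Picard number one.
\end{proof}

\subsection{Contraction}\label{contraction}
Let $\nu$ be an integral linear form on the weights which is
non-negative on $\Sigma$. Then $m(t)=\sum t^{\nu(\tau)}m_\tau$ is a
commutative and associative multiplication for every $t\in\CC$, since it
is isomorphic to $m$ for $t\ne0$. Its algebra of covariants is $A$, so
it defines a finitely generated domain (\cite{Po}, see also \cite{AB}).
The variety defined by $m(0)$ has the spherical roots
$\Sigma\cap\ker\nu$. As $\Sigma$ is linearly independent, every subset
of $\Sigma$ arises in this way.

\begin{lemma}\label{shape}
Let $X$ be an affine $G$-variety, $\sigma\in\Sigma(X)$ and
$J=\supp\sigma\setminus S^p$.
\begin{enumerate}
\item One of the following holds.
\begin{enumerate}
\item Either $J$ has one element, or $\sigma=\alpha+\gamma$ for
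orthogonal simple roots with $\alpha^\vee=\gamma^\vee$ on $\Lambda$. In
both cases $\supp\sigma\subseteq I(\alpha)$ for all $\alpha\in J$.
\item $J=\{\alpha,\beta\}$, and $(\supp\sigma,\alpha,\beta,\sigma)$ is a
row of Table~\ref{tab}.
\end{enumerate}
\item If $\supp\sigma$ is connected of type $\ssA$, then $\sigma$ is the
sum of its support, or $\sigma=\alpha_1+2\alpha_2+\alpha_3$ with
$\alpha_1,\alpha_3\in S^p$.
\item Let $\sigma\notin S$, $\lambda\in C$ and $t\in\QQ_{\ge0}$. If
$\lambda-t\sigma$ is dominant, then it lies in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\sigma\notin S$ and, after a contraction,
$\Sigma(X)=\{\sigma\}$. By Lemma~\ref{tails}(1),
$\CC(X)^B=\CC(X)^G$, so the general $G$-orbit is spherical. No generator
of $A$ vanishes on it, and neither does a covariant exhibiting a given
tail. Hence the normalization of its closure is an affine spherical
variety with the same $\Lambda$, $C$ and $\Sigma$. So we may assume that
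$X$ is spherical.

Now (1) and (2) are read off the list of spherical roots \cite{Ak} and
Luna's axioms (S) and ($\Sigma2$); see \cite{Lu2} or \cite[\S1]{BL}. The
cone $C$ is cut out by the valuations of the $B$-stable prime divisors.
No spherical root is proportional to a simple root. So each divisor
which is not $G$-stable induces a simple coroot on $\Lambda$
(\cite{Lu2}). The $G$-stable divisors induce forms which are
non-positive on $\sigma$. This proves (3).
\end{proof}

We say that $\sigma$ is of the \emph{first kind} in case (a) and of the
\emph{second kind} in case (b).

\subsection{Models}
A \emph{model} is a smooth affine variety, acted on by a simply
connected semisimple group $G$, whose invariant regular functions are
constant. By Luna's slice theorem \cite{Lu1} it has the form
$G\times^HV$, with $H$ reductive and $V$ an $H$-module.

\begin{lemma}\label{model}
Let $X$ be a normal affine $G$-variety and $J\subseteq S$. Let
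$0\ne f\in A$ be homogeneous with weight in the relative interior of
$C_J$, and assume that $X_f$ is smooth. Then there is a model $X_J$ for
$G_J$ such that:
\begin{enumerate}
\item $\Gamma(X_J)$ is the projection of $\Gamma$ to $\QQ I(J)$;
\item for $J'\subseteq I(J)$ and $\alpha\in I(J)$, the data $I(J')$,
$\Lambda_{J'}$ and $\delta(\alpha)$ are the same for $X_J$ and $X$;
\item $\Sigma(X_J)=\{\sigma\in\Sigma(X):\supp\sigma\subseteq I(J)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\CC f$ is a parabolic subgroup $Q=LQ_u$, where $L$
has the simple roots $I(J)$. The local structure theorem
\cite[Theorem 2.3]{Kn2} gives
\begin{equation}\label{LST}
X_f\simeq Q_u\times Z,\qquad \CC[Z]=\CC[X]^{Q_u}[f^{-1}].
\end{equation}
So $Z$ is a smooth affine $L$-variety with algebra of covariants
$A[f^{-1}]$, and $\CC[Z]^{G_J}=A_J[f^{-1}]$. Let $X_J$ be a general
fiber of $Z\to Z/\!/G_J$. It is smooth and has a unique closed orbit, so
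it is a model. The spectrum of its algebra of covariants is a general
fiber of $\Spec A\to\Spec A_J$. No homogeneous generator of $A$ vanishes
on this fiber, which gives (1). For $J'\subseteq I(J)$ we have
$C_J\subseteq C_{J'}$, so $I(J')\subseteq I(J)$. Moreover, passing to
the fiber lowers $\dim A_{J'}$ by $\dim A_J$. This gives (2).

Let $\tau\in\ZZ I(J)$. The vectors of weight $\lambda+\mu-\tau$ in
$V(\lambda)\otimes V(\mu)$ lie in
$V(\lambda)^{Q_u}\otimes V(\mu)^{Q_u}$. There, invariance under $U$ and
under $U\cap L$ are equivalent. So the tails of $Z$ are exactly the
tails of $X$ in $\ZZ I(J)$. Every tail of $X_J$ is a tail of $Z$.
Conversely, any finitely many tails of $Z$ are exhibited by covariants
which do not vanish on a general fiber. This proves (3).
\end{proof}

It follows that $\Theta(X_J)\subseteq\Theta(X)$. Also, the algebra of
covariants of $X_\alpha:=X_{\{\alpha\}}$ has dimension $\delta(\alpha)$.
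If $\delta(\alpha)=1$, then this algebra, being normal and positively
graded, is a polynomial ring in one variable of weight $\lambda_\alpha$.

\section{Interior roots}

A simple root $\alpha$ is \emph{interior} for a model if $C\ne0$ and
$C_\alpha=0$. For example, each $\alpha\in S\setminus S^p$ is interior
for $X_\alpha$.

\begin{prop}\label{interior}
Let $X$ be a model of rank at least two with an interior root $\alpha$.
Then $\alpha$ is an end of a component of $S$ of type $\ssA_n$,
$n\ge1$. A positive multiple of the highest root of this component is a
tail. No other simple root is interior.
\end{prop}

\begin{proof}
Write $X=G\times^HV$. Passing from $H$ to $H^\circ$ changes neither the
weight cone of $X$ nor that of $G/H$. By Lemma~\ref{tails}(2), the claim
about the tail follows once the highest root lies in the weight cone of
$G/H$. We prove this stronger claim, so we may assume that $H$ is
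connected.

\medskip\noindent\emph{Step 1. If a model $G\times^HV$ with $H$
connected and semisimple has an interior root $\alpha$, then it has rank
one and $\dim A\le2$.}
The coordinate ring is factorial. The group $P'$ generated by $U$ and
the root subgroup of $-\alpha$ has no characters, and its invariant
regular functions are constant because $C_\alpha=0$. Hence its invariant
rational functions are constant too, and $P'$ has an open orbit. Since
$\dim P'/U=2$, we get $\dim A\le2$.

Suppose the rank is two. Then the model is spherical. The algebra $A$ is
factorial and has only constant units, so $A=\CC[a,b]$ with $a$, $b$ of
linearly independent weights $\lambda$, $\mu$. As $\alpha$ is interior,
the prime divisors of $a$ and $b$ are not $P'$-stable. By \cite{Lu2},
the existence of two such divisors implies that $\alpha\in\Lambda$ and
that both their valuations take the value $1$ on $\alpha$. So
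$\alpha=\lambda+\mu$. Then $\alpha$ is dominant, hence orthogonal to all
other simple roots, and the same holds for $\lambda$ and $\mu$. This
contradicts their independence.

\medskip\noindent\emph{Step 2. The component of $\alpha$.}
By Step 1, our group $H$ is not semisimple. So we may assume
$H\subseteq L$, where $L$ is the Levi subgroup with simple roots
$S\setminus\{\beta\}$ for some $\beta$. Then
$\Gamma(G/L)\subseteq\Gamma(G/H)\subseteq\Gamma(X)$. Put $L'=[L,L]$. If
$\lambda\in\Gamma(G/L')$, then $V(\lambda)$ and $V(\lambda^*)$ contain
$L$-eigenvectors of opposite characters. Multiplying the corresponding
covariants on $G/L'$, we get
\begin{equation}\label{star}
\lambda+\lambda^*\in\Gamma(G/L)\quad\text{for all }
\lambda\in\Gamma(G/L').
\end{equation}
In particular $\omega_\beta+\omega_\beta^*\in\Gamma(G/L)$, so
$\beta\in\{\alpha,\alpha^*\}$. Let $\theta$ be the highest root of the
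component of $\alpha$. The center of $\operatorname{Lie}L$ shows that
$\theta\in\Gamma(G/L)$. Hence $\alpha^\vee(\theta)>0$.

Suppose the component is not of type $\ssA$. Then $\theta$ is a multiple
of $\omega_\alpha$, and $\alpha=\alpha^*=\beta$. By \eqref{star},
$\alpha$ is interior for $G/L'$. By Step 1, the weights of $G/L'$ are
multiples of $\omega_\beta$, and its algebra of covariants has dimension
at most two. Let $2d=\dim G/L$. Then \eqref{LST} with $J=\emptyset$
gives $2d+1=\dim G/L'\le d+2$. So $d=1$ and the component is of type
$\ssA_1$, a contradiction. Thus the component has type $\ssA_n$, and
$\alpha$ is one of its ends.

\medskip\noindent\emph{Step 3. Uniqueness.}
Every interior root pairs positively with $\theta$. So it remains to
exclude that $n\ge2$ and both $\alpha_1$ and $\alpha_n$ are interior. We
have $G=SL(n+1)\times G_1$ and, up to conjugacy,
$L=S(GL(1)\times GL(n))\times G_1$. Write $X=G\times^LX_1$. Since $G/L$
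has rank one, $X_1$ is not a point. Since $\CC[X_1]^L=\CC$, there is a
non-trivial simple $L$-submodule $N_0\otimes N_1\subseteq\CC[X_1]$. Here
$N_1$ is a $G_1$-module, and $N_0$ is the restriction of a
$GL(1)\times GL(n)$-module of highest weight $(k;\mu_1,\dots,\mu_n)$.
Put
\[
\lambda=\begin{cases}
(\mu_1,\mu_1,\mu_2,\dots,\mu_{n-1},\mu_n+k-\mu_1)&\text{if }k\le\mu_1,\\
(\mu_1+k-\mu_n,\mu_2,\dots,\mu_n,\mu_n)&\text{if }k>\mu_1.
\end{cases}
\]
Then $\lambda$ interlaces $\mu$ and $|\lambda|=|\mu|+k$, so $V(\lambda)$
contains $N_0$. By Frobenius reciprocity, the non-trivial $G$-module
$V(\lambda)\otimes N_1$ occurs in $\CC[X]$. Its highest weight is
orthogonal to $\alpha_1$ or to $\alpha_n$, so these roots are not both
interior.
\end{proof}

\begin{lemma}\label{chain}
In the situation of Proposition~\ref{interior}, number the component
such that $\alpha=\alpha_1$, and let $\theta$ be its highest root. Then
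$\theta=\sigma_1+\dots+\sigma_r$, where the $\sigma_j$ are spherical
roots and are the sums over consecutive intervals of
$\alpha_1,\dots,\alpha_n$. Moreover, $\sigma_1$ is the only spherical
root whose support contains $\alpha$, and
$\theta=s_{\sigma_r}\cdots s_{\sigma_2}\sigma_1$.
\end{lemma}

\begin{proof}
Write $\theta=\sum_{\tau\in\Sigma}c_\tau\tau$ with $c_\tau\ge0$. Let
$\tau\in\Sigma$ with $\alpha_1\in\supp\tau$. It is not of the form
$\alpha_1+\gamma$ with $\gamma\perp\alpha_1$, since $\gamma$ would be
interior. As $\alpha_1\notin S^p$, Lemma~\ref{shape} shows that $\tau$
is the sum over an interval starting at $\alpha_1$. Two such sums have
positive scalar product. So $\tau=:\sigma_1$ is unique, and $c_\tau=1$.

Suppose that $\sigma_1,\dots,\sigma_j$ have been found, with
coefficients $1$ and with sum $\alpha_1+\dots+\alpha_{i-1}$, where
$i\le n$. Every other $\tau$ with $c_\tau>0$ has support in
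$\{\alpha_i,\dots,\alpha_n\}$. Consider one whose support contains
$\alpha_i$. We have $\alpha_i^\vee(\sigma_j)=-1$ and
$\alpha_l^\vee(\sigma_j)=0$ for $l>i$. So $\alpha_i\notin S^p$, and
$\alpha_i^\vee\ne\alpha_l^\vee$ on $\Lambda$. By Lemma~\ref{shape},
$\tau$ is the sum over an interval starting at $\alpha_i$. As before it
is unique and $c_\tau=1$. This completes the induction. The last formula
is immediate.
\end{proof}

\begin{cor}\label{thin}
Let $X$ be a smooth affine $G$-variety and $\alpha\in S\setminus S^p$.
If $\alpha$ is thin, then $X_\alpha$ has no tails. Otherwise a positive
multiple of $\theta_\alpha$ is a tail of $X_\alpha$, its support
contains $\alpha$, and $s_{\theta_\alpha}\in W_X$.
\end{cor}

\begin{proof}
If $X_\alpha$ has rank at least two, then $\alpha$ is not thin, and we
apply Proposition~\ref{interior} and Lemma~\ref{chain}. If the rank is
one, all tails are multiples of the dominant weight $\lambda_\alpha$. So
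we have to show that $\alpha$ is thin if and only if there are no tails.

Let $\alpha$ be thin. The algebra of covariants of $X_\alpha$ is
$\CC[a]$, so the closed orbit is a point or all of $X_\alpha$. In the
second case $X_\alpha=G_\alpha/H$ with $H$ reductive. Then
$V(\lambda_\alpha)$ is self-dual and has a one-dimensional space of
$H$-invariants. The invariant bilinear form is non-degenerate on this
line, so it is symmetric, contrary to thinness. Hence $X_\alpha$ is a
module $V$. Then $S^kV^*=V(k\lambda_\alpha)$, and there are no tails.

Conversely, suppose there are no tails. By Lemma~\ref{tails}(2),
$X_\alpha$ is a module $V$. Since the rank is one,
Lemma~\ref{tails}(3) shows that $V$ and all $S^kV^*$ are simple. So
$\delta(\alpha)=1$ and $V^*=V(\lambda_\alpha)$. As $V$ has only constant
invariants, $\alpha$ is thin.
\end{proof}

\section{Pairs of walls}

We show first that the second part of Definition~\ref{def:theta}
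produces spherical roots, and then that it produces all those which are
still missing.

\begin{lemma}\label{pair}
Let $X$ be a smooth affine $G$-variety and let $\sigma$ be as in
Definition~\ref{def:theta}(2). Then $\sigma\in\Sigma(X)$.
\end{lemma}

\begin{proof}
Replace $X$ by the model $X_{\{\alpha,\beta\}}=G\times^HV$. Then
$G=G_0\times G_1$, where $G_0$ has the simple roots $D$. Suppose
$\sigma\notin\Sigma$.

Let $\gamma\in\{\alpha,\beta\}$ be thin. We claim that no
$\tau\in\Sigma$ has $\gamma$ in its support. If $\tau$ is of the first
kind, it is a spherical root of $X_\gamma$, which contradicts
Corollary~\ref{thin}. If $\tau$ is of the second kind, its support is a
connected subset of $D$ containing $\alpha$ and $\beta$. So either
$\tau=\sigma$, or $D$ has type $\ssC_n$ and $\tau=\alpha_1+\alpha_2$.
The latter is not orthogonal to $\alpha_3\in S^p$. This proves the
claim. Thus no tail has $\alpha$ in its support. If $D$ has type $\ssA$,
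then $\beta$ is thin too, and by Lemma~\ref{shape} the support of a tail
does not meet $D$ at all.

A non-zero dominant weight of $G_0$ has support $D$. So
Lemma~\ref{tails}(2) shows that $G_0$ acts trivially on $G/H$, that is,
$G_0\subseteq H$. Write $V=V^{G_0}\oplus V_1$ as a $G_0$-module. Since
$X=G_1V$, the same simple $G_0$-modules occur in $\CC[X]$ and in
$\CC[V_1]$. The tails of the $G_0$-variety $V_1$ are $D$-components of
tails of $X$. We show that $\Gamma(V_1)$ consists of multiples of one
fundamental weight. This contradicts
$D\setminus S^p=\{\alpha,\beta\}$.

In type $\ssA$, the module $V_1$ has no tails, and
Lemma~\ref{tails}(3) applies. In the other types, note that $V_1$ has
only constant invariants. Indeed, an invariant in
$V_1^*\cdot S^kV_1^*$ would give a tail $\lambda+\lambda^*$ with
support $D$. Let $V(\lambda)$ be a summand of $V_1$. The Weyl group of
$G_0$ contains $-1$, so there are weight vectors $v_{\pm\lambda}$ of
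equal norm. If $2\lambda$ is not a root, then the moment map vanishes at
$v_\lambda+v_{-\lambda}$. This vector then has a closed orbit by the
Kempf--Ness theorem, which is impossible. So $G_0$ is a symplectic group
and $V(\lambda)$ is its defining module. Two copies of this module have
an invariant pairing. Hence $V_1$ is zero or the defining module, as
required.
\end{proof}

Following \cite{Lo1}, we call a spherical root $\sigma$ of a model
\emph{hidden} if $C_{\supp\sigma}=0$, or equivalently
$I(\supp\sigma)=S$.

\begin{lemma}\label{hidden}
Let $\sigma$ be a hidden spherical root of a model $X$, and suppose that
$\supp\sigma$ contains no interior root. Then $\supp\sigma$ is a
component of $S$, and $\sigma\in\Theta(X)$.
\end{lemma}

\begin{proof}
Let $J=\supp\sigma\setminus S^p$, so $C_J=0$. If $\sigma$ were of the
first kind, we would have $C_\alpha=C_J=0$ for $\alpha\in J$. So
$J=\{\alpha,\beta\}$ as in Table~\ref{tab}. As $\beta$ is not interior
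and $C_J=0$, there is $\lambda\in C_\beta$ with
$\alpha^\vee(\lambda)=1$. Likewise there is $\mu\in C_\alpha$ with
$\beta^\vee(\mu)=1$.

In type $\ssA$, the weight $\lambda+\mu-\sigma$ is dominant and
orthogonal to $J$. By Lemma~\ref{shape}(3) it lies in $C_J=0$. In types
$\ssB$ and $\ssC$ we have $\beta^\vee(\sigma)=0$, and the same argument
gives $\lambda-\sigma=0$. In these cases $\sigma$ is therefore dominant,
so its support is a component. In type $\ssG_2$ the support is a
component anyway. In all cases $(\sigma,\gamma)\ge0$ for every simple
root $\gamma\ne\beta$.

It remains to prove thinness. By the symmetry of the first row of the
table it is enough to treat $\alpha$. If $\alpha$ is not thin, then by
Corollary~\ref{thin} there is $\tau\in\Sigma$ with
$\alpha\in\supp\tau\subseteq I(\alpha)$. The weight $\mu$ shows that
$\beta\notin I(\alpha)$. Hence $\tau\ne\sigma$ and $(\sigma,\tau)>0$,
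which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W'$ be the group generated by the $s_\theta$ with
$\theta\in\Theta(X)$. By Corollary~\ref{thin} and Lemma~\ref{pair},
$W'\subseteq W_X$. We show by induction on $|S|$ that $s_\sigma\in W'$
for all $\sigma\in\Sigma(X)$. By Lemma~\ref{model} we may replace $X$ by
$X_{\supp\sigma}$. So $X$ is a model and $\sigma$ is hidden.

By Lemma~\ref{hidden} we may assume that some $\alpha\in\supp\sigma$ is
interior. Then $X=X_\alpha$, and $\alpha$ is not thin by
Corollary~\ref{thin}. If the rank is one, $\sigma$ is proportional to
$\theta_\alpha$. Otherwise, in the notation of Lemma~\ref{chain},
\[
\sigma=\sigma_1=s_{\sigma_2}\cdots s_{\sigma_r}\theta_\alpha .
\]
For $j\ge2$, the support of $\sigma_j$ is not a component, and it
contains no interior root by Proposition~\ref{interior}. So $\sigma_j$
is not hidden, by Lemma~\ref{hidden}. The induction hypothesis for
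$X_{\supp\sigma_j}$ gives $s_{\sigma_j}\in W'$. Hence $s_\sigma\in W'$.
\end{proof}

\section{Hamiltonian manifolds}

We recall the local structure of $M$, with the sign conventions of
\cite{Kn5}. Let $x\in M$ have momentum $p\in\cP$, and let $K_p$ be the
stabilizer of $p$. There is a smooth affine $K_p^\CC$-variety $X(x)$
such that a neighborhood of $Kx$ is isomorphic to an open subset of
$K\times^{K_p}X(x)$, with the moment map of $X(x)$ shifted by $p$. The
weight cone of $X(x)$ is the cone spanned by $\cP-p$, and every
invariant neighborhood of $x$ maps onto a neighborhood of $p$ in $\cP$
(\cite{Sj}). The group $W_M$ is generated by the groups $W_{X(x)}$, and
the Poisson centralizer of $C^\infty(M)^K$ is determined by $\cP$ and
$W_M$ (\cite[\S\S3--4]{Kn4}).

\begin{proof}[Proof of Theorem~\ref{ham}]
By Theorem~\ref{main} it suffices to show $\Theta(X(x))=\Theta_p$. Let
$A$ be the algebra of covariants of $X(x)$. The principal cross-section
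of $X(x)$ is equivariantly homeomorphic to a dense open subset of
$\Spec A$ (see \cite{GJS}). So the weight lattice of $X(x)$ is
$\Lambda_M$.

Let $\lambda$ be a rational point in the relative interior of $C_J$. By
the Kempf--Ness theorem, the reduced space of $X(x)$ at $\lambda$ is the
irreducible variety $\Proj\bigoplus_nA_{n\lambda}$. It has dimension
$\dim A_J-\dim C_J$. For small $\lambda$ it shares a non-empty open
subset with the reduced space of $M$ at $p+\lambda$. The latter is
connected and has a dense open stratum (\cite{SL}), so the two
dimensions agree. Thus a simple root of $K_p$ is tall for $X(x)$ if and
only if it is tall for $M$. Finally, $\delta(\alpha)=1$ means that
$\alpha$ is tall and $C_\alpha$ is a facet of $C$.
\end{proof}

\section{Deformations}

In this section we prove Theorem~\ref{delzant}. We replace $G$ by
$G\times\CC^\times$ and apply the previous notation to the normal affine
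cones over $X$ and $X'$. Their coordinate rings $R$ and $R'$ are given
by multiplications $m$ and $m'$ on the same module
$\bigoplus A_\lambda\otimes V(\lambda)$, with $m_0=m'_0$. The algebra
$A$ is normal. The wall of $\alpha$ meets the momentum polytope if and
only if $C_\alpha\ne0$. As in the last section, the two notions of
tallness then agree.

Call an equivariant multiplication with leading term $m_0$ \emph{smooth}
if, outside the vertex, its spectrum is smooth and $\CC^\times$ acts
freely. Two smooth multiplications are \emph{linked} if they are the
members $m(0)$, $m(1)$ of a family $m(s)$ of equivariant multiplications
with leading term $m_0$ which is polynomial in $s$. Such a family
defines a $\CC[s]$-algebra with covariants $A[s]$, which is therefore
finitely generated. Its $\Proj$ is flat and projective over the line.
It is smooth over a connected open set containing $0$ and $1$, and a
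power of $\mathcal O(1)$ is a relatively ample $G$-linearized line
bundle. By the equivariant theorems of Ehresmann and Moser, the two
fibers are isomorphic Hamiltonian manifolds. So it suffices to join $m$
to $m'$ by a chain of links.

\subsection{Reduction to equal spherical roots}
Put
\[
\Sigma_0=\{\sigma\in\Sigma(\Spec R):C_{\supp\sigma}\ne0\}.
\]
This is the union of the sets of spherical roots of the models attached
by Lemma~\ref{model} to the $J$ with $C_J\ne0$. By Theorem~\ref{main} it
depends only on $A$. So it is the same for $R$ and $R'$.

Contract $m$ as in \S\ref{contraction} so that exactly $\Sigma_0$
remains. Let $f\in A_\lambda$ with $\lambda\ne0$, and let $Q$ be the
stabilizer of $\CC f$. The multiplication of $R^{Q_u}$ involves only
tails whose support is orthogonal to $\lambda$. They lie in the span of
$\Sigma_0$, so the contraction does not change this multiplication. By
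\eqref{LST}, it does not change the $\CC^\times$-variety $\{f\ne0\}$
either. The $G$-translates of these sets cover the complement of the
vertex. So the contraction is smooth and linked to $m$.

We do the same for $m'$, and assume from now on that both have the set
of spherical roots $\Sigma_0$. We will test regularity with the
following remark.

\begin{lemma}\label{val}
Let $G_1\subseteq G$ be a connected subgroup and $F\subseteq\Frac A$ a
field of $G_1$-invariant functions. Let $v$ be the valuation of a prime
divisor of $\Spec A$. If $v$ is non-trivial on $F$, then it extends to a
$G_1$-invariant valuation of $\Frac R$.
\end{lemma}

\begin{proof}
Since $A=R\cap\Frac A$, every essential valuation of the Krull domain
$A$ is, up to a factor, the restriction of the valuation of a prime
divisor of $\Spec R$. For $v$, this divisor is a component of the
divisor of a $G_1$-invariant function. So it is $G_1$-stable.
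\end{proof}

\subsection{Cases (1) and (2)}
We claim that $G$ acts trivially on $E=E_\emptyset$, for both
multiplications. If $C_\alpha=0$, then $\alpha$ is not a tail, and
$y_\alpha$ kills $E$ by Lemma~\ref{tails}(1). If $\alpha$ is tall, then
$E$ is algebraic over $E_{\{\alpha\}}$, which is killed by $y_\alpha$.
This settles case (1). In case (2) the claim holds before the
contraction. It amounts to the vanishing of the values
$(y_\alpha a)b-a(y_\alpha b)$ of $m_\alpha$ for $a,b$ of equal weight,
so it persists.

Let $X_0$ be the closure of a general orbit in $\Spec R$. Then
$\CC[X_0]=\bigoplus_{\lambda\in\Gamma}V(\lambda)$ and
$\Sigma(X_0)=\Sigma_0$. Let $n=\sum n_\tau$ be its multiplication,
normalized so that the chosen highest weight vectors are multiplicative.
Choose non-zero $e_\lambda\in\Frac A$ of weight $\lambda\in\Lambda$ with
$e_\lambda e_\mu=e_{\lambda+\mu}$. Then
\[
E\cdot R=\bigoplus_{\lambda\in\Gamma}Ee_\lambda\otimes V(\lambda).
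\]
Over an algebraic closure $\bar E$, this algebra defines a multiplicity
free variety with weight monoid $\Gamma$ and spherical roots $\Sigma_0$.
Normal affine spherical varieties over an algebraically closed field of
characteristic zero are determined by their weight monoid and their
spherical roots (\cite[Theorem 1.2]{Lo1}). Applying this to the
normalizations, and restricting to the summands with weights in
$\Gamma$, we get an isomorphism
$\bar E\otimes_E(E\cdot R)\simeq\bar E\otimes\CC[X_0]$. (Such generic
constancy goes back to \cite{AB}.) It sends $e_\lambda\otimes\xi$ to
$\chi(\lambda)\xi$ for a character $\chi:\Lambda\to\bar E^\times$. With
$\varphi(\tau)=\chi(\tau)e_{-\tau}$ we obtain
\begin{equation}\label{normal}
m_\tau(a\otimes\xi,\,b\otimes\eta)=ab\,\varphi(\tau)\otimes
n_\tau(\xi,\eta).
\end{equation}
In particular $\varphi(\tau)\in\Frac A$ for every tail $\tau$ of $X_0$.
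Let $\tau_1,\dots,\tau_r$ be the basis of Theorem~\ref{knop} for $X_0$.
It lies in the lattice generated by the tails, so
$\varphi_i:=\varphi(\tau_i)\in\Frac A$. The same argument, with the same
$X_0$, describes $m'$ by functions $\varphi'_i$.

Let $v$ be the valuation of a prime divisor of $\Spec A$ which is
non-trivial on $E$, and extend it by Lemma~\ref{val}. The elements of
$R$ of valuation at least $c$ form a $G$-submodule. Apply this to
\eqref{normal} for a tail which is a multiple of $\tau_i$, with
$c=v(a)+v(b)$. We find $v(\varphi_i)\ge0$. Likewise $v(\varphi'_i)\ge0$.

Now define $m(s)$ by \eqref{normal}, with $\varphi(\sum k_i\tau_i)$
replaced by
\[
\prod_i\bigl((1-s)\varphi_i+s\varphi'_i\bigr)^{k_i}.
\]
This is polynomial in $s$, since all $k_i\ge0$. It is commutative and
associative because $n$ is. It remains to see that for $a,b\in A$ the
coefficients of the product lie in $A$. They have no pole along a
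divisor whose valuation is non-trivial on $E$, by the last paragraph.
They lie in $E\cdot A$, because their weights lie in $\Gamma$. So they
have no other poles either. As $A$ is normal, $m(s)$ links $m$ and $m'$.

\subsection{Case (3)}
Let $S=\{\alpha\}$. By case (1) we may assume that $C_\alpha\ne0$ and
that $\alpha$ is not tall. Then $\delta(\alpha)\ge2$. Put
$F=\Frac A_{\{\alpha\}}$, and write $R_F=F\cdot R$ and $A_F=F\cdot A$.
We grade $A_F$ by $\alpha^\vee$. Over $\bar F$, the algebra $R_F$
defines a model for $SL(2)$ whose algebra of covariants has dimension at
least two. By the slice theorem this model is
\begin{enumerate}
\item[(i)] $SL(2)/H$ with $H$ finite, or
\item[(ii)] $SL(2)\times^{T_0}V$, where $T_0$ is the diagonal torus and
$V\ne0$ has only weights of one sign.
\end{enumerate}
In (i) the covariants are the functions on $\bar F^2/H$. In (ii) they
form a polynomial ring with a generator of degree two. Since
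$\bar F^2/H$ is singular for $H\ne1$, the same case occurs for $R$ and
$R'$.

\medskip\noindent\emph{Case} (i).
A graded isomorphism $\bar F^2/H\simeq\bar F^2/H'$ lifts to the simply
connected cover $\bar F^2\setminus\{0\}$. The lift is linear, so it is a
scalar times an element of $SL(2)$. The second factor comes from an
equivariant isomorphism $SL(2)/H\simeq SL(2)/H'$. Hence
$m'_{k\alpha}=u^km_{k\alpha}$ for some $u\in\bar F^\times$ and all $k$.
The variety $SL(2)/H$ is not spherical, so $m_\alpha\ne0$ by
Lemma~\ref{tails}(1). Therefore $u$ lies in $F$ and has weight zero. Put
\[
m(s)=\sum_k(1-s+su)^km_{k\alpha}.
\]
If $c$ and $u^kc$ lie in the normal ring $A$, then so does $u^jc$ for
$0\le j\le k$. So $m(s)$ links $m$ and $m'$.

\medskip\noindent\emph{Case} (ii).
There is exactly one equivariant morphism from the model to
$\PP^1=SL(2)/B^-$ whose fiber $Y$ over the base point is contracted to a
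point by $T_0$. Indeed, such morphisms correspond to $T_0$-equivariant
maps $V\to\PP^1$ sending $0$ to the fixed point whose tangent weight has
the sign opposite to the weights of $V$, and these maps are constant. By
uniqueness, the morphism is defined over $F$ and is invariant under the
center of $G$.

The operator $y_\alpha$ acts on the positively graded ring $F[Y]$ as a
derivation $\partial$ of degree $-2$. An element of degree $d$ is killed
by $\partial^{d+1}$. So, by Frobenius reciprocity, restriction
identifies $A_F$ with $F[Y]$, and $R_F$ is induced from the
$B^-$-algebra $(A_F,\partial)$. For the same reason, every
$F$-derivation of $A_F$ of degree $-2$ induces an $SL(2)$-algebra with
covariants $A_F$. Restriction sends $y_\alpha^ia$ to $\partial^ia$.
Hence the coefficients of $m_{k\alpha}$ are the usual transvectants,
that is, universal linear combinations of the products
$\partial^ia\cdot\partial^{k-i}b$. Let $\partial'$ belong to $m'$, and
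let $m(s)$ be the multiplication defined by
$(1-s)\partial+s\partial'$.

We have to show that the coefficients of $m(s)$ on $A$ lie in $A$. They
lie in $A_F$, so we need only consider divisors of $\Spec A$ whose
valuation $v$ is non-trivial on $F$. Extend $v$ by Lemma~\ref{val} to an
$SL(2)$-invariant valuation. Let $z$ be the pull-back of the affine
coordinate on the open $U$-orbit of $\PP^1$ which vanishes on $Y$.
Suitably normalized, it satisfies
\[
\partial a=y_\alpha a-d\,za\qquad\text{for }a\in A_F\text{ of degree }d,
\]
because the right hand side is $U$-invariant and agrees with
$y_\alpha a$ on $Y$. As $SL(2)$ has no fixed point on $\PP^1$, the
valuation is trivial on $\CC(z)$. Hence $v(\partial a)\ge v(a)$. The
same holds for $\partial'$, and so the coefficients of $m(s)$ have
non-negative valuation. Thus $m$ and $m'$ are linked. This completes the
proof of Theorem~\ref{delzant}.\qed

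\end{document}
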